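\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Isometric Reeb flow in complex quadrics]{Isometric Reeb flow in complex quadrics:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berndt and Suh that the real hypersurfaces with isometric Reeb flow in the complex quadric $Q^m$, $m \geq 3$, are the open parts of tubes around a totally geodesic $\CC P^k \subset Q^{2k}$, $m = 2k$. We observe that the unit normal of such a hypersurface, lifted to $\CC^{m+2}$, satisfies the tangential Cauchy--Riemann equations. This leads directly to a constant splitting of $\CC^{m+2}$ into two isotropic subspaces. The proof uses no curvature tensor, no Jacobi fields and no classification results.
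\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

A unit normal $N$ of a real hypersurface $M$ in a K\"ahler manifold determines the tangent vector field $\xi = -JN$, the Reeb vector field of $M$. One says that $M$ has isometric Reeb flow if $\xi$ is a Killing vector field of the induced metric. Throughout, hypersurfaces are smooth and connected.

Okumura \cite{O} determined the hypersurfaces with this property in complex projective spaces. Berndt and Suh did so in complex $2$-plane Grassmannians \cite{BS02} and in the complex quadrics $Q^m = SO_{m+2}/SO_mSO_2$ \cite{BS13}. The purpose of this note is to give an elementary proof of their result for quadrics:

\begin{thm}[Berndt and Suh] \label{main}
For $m \geq 3$, a real hypersurface $M \subset Q^m$ has isometric Reeb flow precisely when $m = 2k$ is even and $M$ is an open part of a tube around a totally geodesic $\CC P^k \subset Q^{2k}$.
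\end{thm}

As in \cite{BS13}, $\CC P^k$ is embedded canonically, that is, as a linear subspace of $\CC P^{2k+1}$ lying in the quadric. The tubes are orbits of $U_{k+1}$, so the two corollaries stated in \cite{BS13} follow as well.

\begin{cor}
Complete real hypersurfaces with isometric Reeb flow in $Q^{2k}$, $k \geq 2$, are homogeneous.
\end{cor}

\begin{cor}
No real hypersurface in $Q^{2k+1}$, $k \geq 1$, has isometric Reeb flow.
\end{cor}

The proof in \cite{BS13} solves the Codazzi equation for the covariant derivative of the shape operator and finds the principal curvature spaces. It then shows with Jacobi fields that a focal manifold is totally geodesic, and identifies it from Klein's classification \cite{K}. Berndt and Suh later treated all irreducible Hermitian symmetric spaces of compact type by means of Jacobi fields and root systems \cite{BS21}; there the constancy of the principal curvature $\alpha$ of $\xi$ relies, for quadrics, on \cite{BS13}. For the wider class of Hopf hypersurfaces in $Q^m$ see Loo \cite{L} and Li, Tamaru and Yao \cite{LTY}.

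We work instead with the position vector $z$ and the unit normal $N$ as $\CC^{m+2}$-valued functions on the Hopf lift of $M$. Lifting by the Hopf map is a classical device (see \cite{O}), and our maps $p$ and $q$ below are focal maps of the kind used by Cecil and Ryan \cite{CR} in $\CC P^m$. In Section \ref{proofmain} we adapt the standard argument that a holomorphic subbundle with holomorphic orthogonal complement is parallel (see \cite[Chapter I]{Ko}). What appears to be new is the use of the Cauchy--Riemann equations for $N$, which makes this argument available.

Section \ref{quadric} sets up the lift, and Section \ref{tubes} shows that the Reeb vector field of a tube is the restriction of a Killing vector field of $Q^{2k}$. In Section \ref{weingarten} we deduce from the Cauchy--Riemann equations that $N$ is isotropic and $\alpha$ is constant. In Section \ref{proofmain} we show that the first derivatives of $p$ and of $q$ span two constant, complementary, isotropic subspaces of $\CC^{m+2}$. This gives both the parity of $m$ and the tube.

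\section{The complex quadric} \label{quadric}

For $u,v \in \CC^{m+2}$ we put $u \cdot v = \sum u_av_a$ and $\la u,v \ra = u \cdot \bar v$. Orthogonality in $\CC^{m+2}$ refers to the Hermitian product $\la\ ,\ \ra$. A subspace $W$ is isotropic if $u \cdot v = 0$ for all $u,v \in W$, or equivalently, if $\bar W \perp W$. The quadric $Q^m \subset \CC P^{m+1}$ is the image of
\[
\hat Q = \{ z \in \CC^{m+2} \mid |z| = 1,\ z \cdot z = 0\}
\]
under the Hopf map $\pi$. We normalize its metric $g$ so that $\pi : \hat Q \to Q^m$ is a Riemannian submersion. The vertical space at $z$ is $\RR iz$ and the horizontal space is $\cH_z = \{z,\bar z\}^\perp$. We identify vector fields on $Q^m$ with their horizontal lifts. Then $J$ is multiplication by $i$ on $\cH$. By the Gauss formula and O'Neill's formula \cite{ON}, the covariant derivative of $Y$ in direction $X$ on $Q^m$ is the $\cH$-component of the ordinary derivative $\partial_XY$ in $\CC^{m+2}$.

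Let $M \subset Q^m$ be a real hypersurface with unit normal $N$, Levi-Civita connection $\nabla$ and shape operator $S$. If there is no global unit normal, we replace $M$ by its connected double cover; all that follows applies to immersed hypersurfaces. Let $\phi X$ be the tangential part of $JX$, and let $\cC \subset TM$ be the orthogonal complement of $\xi$. Thus $\phi\xi = 0$, and $\phi = J$ on $\cC$. Since $J$ is parallel we have $\nabla_X\xi = \phi SX$, and so $\xi$ is a Killing vector field if and only if $S\phi = \phi S$. In that case $S$ preserves the kernel and the image of $\phi$, and hence
\begin{equation} \label{commute}
S\xi = \alpha\xi, \qquad S\cC \subset \cC, \qquad SJ = JS \ \text{ on } \cC,
\end{equation}
where $\alpha$ is a smooth real function.

The circle bundle $\hat M = \pi^{-1}(M)$ is connected. We regard $z$ and $N$ as maps $\hat M \to \CC^{m+2}$ and denote by $\zeta$ the vertical vector field $iz$. Then $\xi = -iN$, $\partial_\zeta N = iN$, and
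\begin{equation} \label{split}
T\hat M = \RR\zeta \oplus \RR\xi \oplus \cC, \qquad
\CC^{m+2} = \CC z \oplus \CC\bar z \oplus \CC N \oplus \cC.
\end{equation}
The second sum is orthogonal, and $\cC$ has complex rank $m-1$. Let $X$ be a horizontal tangent vector of $\hat M$. The $\cH$-component of $\partial_XN$ is $-SX$, and the other two components are found by differentiating $\la N,z \ra = 0$ and $N \cdot z = 0$. The Weingarten formula therefore reads
\begin{equation} \label{wein}
\partial_XN = -SX - \la N,X \ra z - (N \cdot X)\bar z.
\end{equation}

\section{Tubes around the totally geodesic $\CC P^k \subset Q^{2k}$} \label{tubes}

Let $m = 2k$ and let $W \subset \CC^{2k+2}$ be an isotropic subspace of dimension $k+1$, so that $\CC^{2k+2} = W \oplus \bar W$ orthogonally. Its projective space $P(W)$ is a totally geodesic $\CC P^k \subset Q^{2k}$. The real and imaginary parts of a unitary basis of $W$, multiplied by $\sqrt 2$, form an orthonormal basis of $\RR^{2k+2}$. Hence $W$ is congruent under $O_{2k+2}$ to $\{(v,iv) \mid v \in \CC^{k+1}\}$, which gives the embedding used in \cite{BS13}.

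For a unit vector $p \in W$, the unit normal vectors of $P(W)$ in $Q^{2k}$ at $\pi(p)$ are the unit vectors $q \in \bar W$ with $p \cdot q = 0$. The horizontal great circle $\cos(t)p + \sin(t)q$ lies in $\hat Q$ and projects to the corresponding normal geodesic. So the tube $M_r$ of radius $0 < r < \pi/2$ around $P(W)$ lifts to the set of all points
\[
z = \cos(r)p + \sin(r)q, \qquad p \in W,\ q \in \bar W,\ |p| = |q| = 1,\ p \cdot q = 0.
\]
Here the condition $p \cdot q = 0$ is equivalent to $z \cdot z = 0$. Writing $z_W$ for the $W$-component of $z$, we get
\begin{equation} \label{level}
\hat M_r = \{ z \in \hat Q \mid |z_W| = \cos(r) \}.
\end{equation}
The unit vector $N = \sin(r)p - \cos(r)q$ is horizontal at $z$, and $2z_W = 2\cos^2(r)z + \sin(2r)N$. Thus $|z_W|^2$ has gradient $\sin(2r)N$ on $\hat Q$, and $M_r$ is a hypersurface with unit normal $N$. The unitary group of $W$, acting on $\bar W$ by the conjugate representation, is a subgroup $U_{k+1} \subset SO_{2k+2}$. It is transitive on the orthonormal pairs $(p,\bar q)$ in $W$, and hence on $M_r$.

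Let $j$ be multiplication by $i$ on $W$ and by $-i$ on $\bar W$. It is skew-Hermitian and commutes with conjugation, so $j \in \mathfrak{so}_{2k+2}$. On $\hat M_r$ we have
\[
jz = i\cos(r)p - i\sin(r)q = \cos(2r)\,iz - \sin(2r)\,\xi.
\]
As $iz$ is vertical, the Killing vector field of $Q^{2k}$ induced by $-j/\sin(2r)$ restricts to $\xi$ on $M_r$. This establishes one direction of Theorem \ref{main}:

\begin{prop} \label{tube}
For $0 < r < \pi/2$ the tube $M_r$ is a homogeneous real hypersurface with isometric Reeb flow.
\end{prop}

\section{The Weingarten formula and some consequences} \label{weingarten}

From now on $M \subset Q^m$, $m \geq 3$, has isometric Reeb flow. By (\ref{commute}) and (\ref{wein}),
\begin{align}
\partial_XN &= -SX - (N \cdot X)\bar z \qquad (X \in \cC), \label{dXN} \\
\partial_\xi N &= i\big(\alpha N - z + (N \cdot N)\bar z\big). \label{dxiN}
\end{align}
We shall use complex vector fields $X + iY$ on $\hat M$, that is, sections of $T^\CC\hat M = T\hat M \otimes \CC$, with $\partial_{X+iY} = \partial_X + i\partial_Y$. The complex structure of $\cC$ is written $J$ in this context. Consider the Cauchy--Riemann bundle
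\[
\cL = \{ X + iJX \mid X \in \cC \} = \{ V \in T^\CC\hat M \mid \partial_Vz = 0 \}.
\]
The two descriptions agree because, by (\ref{split}), $\cC$ is the largest complex subspace of $\CC^{m+2}$ tangent to $\hat M$. The right-hand side of (\ref{dXN}) is complex linear in $X$, and therefore
\begin{equation} \label{CR}
\partial_LN = 0 \qquad (L \in \cL).
\end{equation}

\begin{lm} \label{isotropic}
If $L$ is a section of $\cL$, then so is $[\xi,L]$. Moreover, $N \cdot N = 0$, and $d\alpha$ vanishes on $\cC$.
\end{lm}

\begin{proof}
Since $\partial_Lz = 0$ and $\partial_\xi z = -iN$, we have $\partial_{[\xi,L]}z = i\partial_LN = 0$. This is the first assertion. Together with (\ref{CR}) it gives
\[
\partial_L\partial_\xi N = \partial_\xi\partial_LN - \partial_{[\xi,L]}N = 0.
\]
Now apply $\partial_L$ to (\ref{dxiN}), where $L = X + iJX$. It annihilates $z$ and $N$, while $\partial_L\bar z = 2\bar X$. Hence
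\[
(\partial_L\alpha)N + 2(N \cdot N)\bar X = 0.
\]
As $\cC$ has complex rank at least $2$, we can choose $X$ with $\bar X \notin \CC N$, and so $N \cdot N = 0$. Then $\partial_L\alpha = 0$ for all $L$, and the real part of this equation is $d\alpha(X) = 0$.
\end{proof}

In the language of \cite{BS13}, the equation $N \cdot N = 0$ says that $N$ is $\mathfrak A$-isotropic. It shows that $\bar N$ is a unit section of $\cC$.

\begin{lm} \label{constant}
The function $\alpha$ is constant.
\end{lm}

\begin{proof}
Suppose that $d\alpha \neq 0$ on a nonempty open subset of $M$, and work over this subset. We begin as in \cite{BS13,BS21}: the distribution $\cC = \ker(d\alpha)$ on $M$ is integrable, so $0 = g([X,Y],\xi) = -2g(\phi SX,Y)$ for all sections $X,Y$ of $\cC$. Thus $S = 0$ on $\cC$, and (\ref{dXN}) gives $\partial_YN \in \CC\bar z$ for all $Y \in \cC$.

Since $m \geq 3$, there is a local unit section $X$ of $\cC$ orthogonal to $\bar N$. It satisfies $\partial_XN = 0$ by (\ref{dXN}). The field $Y = [\xi,X]$ on $\hat M$ is the real part of the section $[\xi,X+iJX]$ of $\cL$, so it lies in $\cC$. But
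\[
\partial_YN = -\partial_X\partial_\xi N = -i\,\partial_X(\alpha N - z) = iX \notin \CC\bar z,
\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{proofmain}

Write $\alpha = \cot(r) - \tan(r)$ with a constant $0 < r < \pi/2$, and define $p,q : \hat M \to \CC^{m+2}$ by
\[
p = \cos(r)z + \sin(r)N, \qquad q = \sin(r)z - \cos(r)N.
\]
These vectors are orthonormal, and $p \cdot p = q \cdot q = 0$ because $z \cdot z = z \cdot N = N \cdot N = 0$. From $\partial_\xi z = -iN$ and $\partial_\xi N = i(\alpha N - z)$ we get
\[
\partial_\xi p = -i\tan(r)p, \qquad \partial_\xi q = i\cot(r)q.
\]
Also, $\partial_\zeta$ multiplies $p$ and $q$ by $i$, and $\cL$ annihilates them. So the subbundle $\cD = \cL \oplus \CC\xi \oplus \CC\zeta$ of $T^\CC\hat M$ satisfies
\begin{equation} \label{eigen}
\cD + \bar\cD = T^\CC\hat M, \qquad \partial_Vp \in \CC p, \quad \partial_Vq \in \CC q \qquad (V \in \cD).
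\end{equation}
At each point of $\hat M$ we consider the complex subspaces
\[
E = \{\partial_Yp \mid Y \in T^\CC\hat M\}, \qquad F = \{\partial_Yq \mid Y \in T^\CC\hat M\}
\]
of $\CC^{m+2}$. Taking $Y = \zeta$ shows that $p \in E$ and $q \in F$.

\begin{prop} \label{splitting}
The subspaces $E$ and $F$ are orthogonal complements of each other, and they do not depend on the point of $\hat M$.
\end{prop}

\begin{proof}
Let $V$ be any section of $\cD$ and $Y$ any complex vector field. By (\ref{eigen}) we have $\partial_Vp = fp$ with a smooth function $f$. Hence $\partial_V\partial_Yp = \partial_{[V,Y]}p + (\partial_Yf)p + f\partial_Yp$, and similarly for $q$. Therefore
\begin{equation} \label{stable}
\partial_V\partial_Yp \in E, \qquad \partial_V\partial_Yq \in F.
\end{equation}
We combine this with the product rule $\partial_Y\la u,v \ra = \la \partial_Yu,v \ra + \la u,\partial_{\bar Y}v \ra$. From $\la p,q \ra = 0$ and (\ref{eigen}) we obtain
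\[
\la \partial_Vp,q \ra = 0, \qquad \la \partial_{\bar V}p,q \ra = -\la p,\partial_Vq \ra = 0,
\]
so $E \perp q$ at every point. This in turn gives, by (\ref{eigen}) and (\ref{stable}),
\[
\la \partial_Yp,\partial_Vq \ra = 0, \qquad \la \partial_Yp,\partial_{\bar V}q \ra = -\la \partial_V\partial_Yp,q \ra = 0,
\]
so $E \perp F$.

The sum $E \oplus F$ contains $z$ and $N$ and all their first derivatives. In particular it contains $\cC$, as $\partial_Xz = X$. For $X = \bar N \in \cC$, equation (\ref{dXN}) reads $\partial_XN = -SX - \bar z$, so the sum contains $\bar z$ too. By (\ref{split}) we have $E \oplus F = \CC^{m+2}$.

The dimensions of $E$ and $F$ are lower semicontinuous and have constant sum, so they are constant. Thus $E$ and $F$ are smooth vector bundles, whose sections are locally of the form $u = \partial_Yp$ and $v = \partial_{Y'}q$. By (\ref{stable}),
\[
\partial_Vu \in E, \qquad \la \partial_{\bar V}u,v \ra = -\la u,\partial_Vv \ra = 0.
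\]
Hence all derivatives of sections of $E$ lie in $E = F^\perp$. Since $\hat M$ is connected, $E$ is constant, and so is $F$.
\end{proof}

Differentiating $p \cdot p = 0$ gives $p \cdot w = 0$ on $\hat M$ for each fixed vector $w \in E$. Differentiating once more gives $\partial_Yp \cdot w = 0$ for all $Y$. Thus $E$ is isotropic, and for the same reason so is $F$. This means that $\bar E \subset F$ and $\bar F \subset E$. Consequently $F = \bar E$ and $m + 2 = 2\dim_\CC E$, so $m = 2k$ is even and $\dim_\CC E = k+1$.

Finally, $z = \cos(r)p + \sin(r)q$ with unit vectors $p \in E$ and $q \in \bar E$, so $|z_E| = \cos(r)$ on $\hat M$. By (\ref{level}), $M$ lies in the tube of radius $r$ around $P(E) = \CC P^k$. It is open in this tube because both are hypersurfaces. The converse is Proposition \ref{tube}, and Theorem \ref{main} is proved. \qed

\end{document}
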